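\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,booktabs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pj}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\ev}{\operatorname{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of generic identifiability]
{A short proof of generic identifiability for symmetric tensors of subgeneric rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chiantini, Ottaviani and Vannieuwenhoven showed that a general symmetric tensor of subgeneric rank has only one Waring decomposition, apart from three cases in which it has two. We deduce their theorem from the Alexander--Hirschowitz theorem by linear algebra, without a computer. The new part concerns cubics, where one specialization to a subspace of codimension two replaces all the inductions. For higher degrees we give a short form of the argument of Mella and Ballico, so that no result on weak defectivity is assumed.
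\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^{n+1}$ with $n\ge1$. A \emph{Waring decomposition} of a symmetric tensor $f\in S^dV$ is an expression
\[
f=p_1^d+\dots+p_r^d,\qquad p_i\in V,
\]
with $r$ as small as possible, and this $r$ is the \emph{rank} of $f$. Two decompositions are regarded as equal if they have the same summands up to order. A tensor with only one decomposition is \emph{identifiable}. We put
\[
N_{d,n}=\binom{n+d}{d},\qquad r_{d,n}=\frac{N_{d,n}}{n+1},
\]
and we call $r$ \emph{subgeneric} if $r<r_{d,n}$. Our purpose is to give a short proof of the following theorem.

\begin{thm}[Chiantini--Ottaviani--Vannieuwenhoven \cite{COV17}]\label{main}
Let $d\ge3$ and $r<r_{d,n}$. If $(d,n,r)$ is one of the \emph{exceptional triples}
\[
(6,2,9),\qquad(4,3,8),\qquad(3,5,9),
\]
then a general tensor of rank $r$ in $S^dV$ has exactly two Waring decompositions. In every other case it is identifiable.
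\end{thm}

As in \cite{COV17}, uniqueness comes from a statement on singular hypersurfaces. For $P=(p_1,\dots,p_r)\in V^r$, let $I_{2P}(d)$ be the space of forms $F$ of degree $d$ on $V$ that satisfy
\[
\nabla F(p_1)=\dots=\nabla F(p_r)=0.
\]
We say that $P$ is \emph{$d$-independent} if these $r(n+1)$ linear equations on $F$ are independent. A nonzero vector and the corresponding point of $\Pj^n$ are denoted by the same letter.

\begin{thm}\label{main2}
Let $d\ge3$ and $r<r_{d,n}$, and assume that $(d,n,r)$ is not exceptional. For general $P$, the forms in $I_{2P}(d)$ have no common singular point in $\Pj^n$ other than $p_1,\dots,p_r$.
\end{thm}

Like the earlier proofs, ours starts from the known dimension of $I_{2P}(d)$.

\begin{thm}[Alexander--Hirschowitz \cite{AH}; see also \cite{BO}]\label{AH}
For $d\ge3$ and general $P\in V^r$ we have $\dim I_{2P}(d)=\max\{0,N_{d,n}-r(n+1)\}$, unless $(d,n,r)$ is $(4,2,5)$, $(4,3,9)$, $(4,4,14)$ or $(3,4,7)$. In these four cases the dimension is $1$.
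\end{thm}

None of the four cases is subgeneric. Hence Theorem \ref{AH} makes the number of decompositions in Theorem \ref{main} finite, but it does not determine that number. The only other result that we quote, beyond textbook material, is a classical property of elliptic curves, which is needed just for the exceptional triples.

The existing proof of Theorem \ref{main} is spread over several papers. It uses the work of Chiantini and Ciliberto \cite{CC02,CC06} for $n\le2$, and that of Mella \cite{Me} and Ballico \cite{Ba} for $d\ge4$. Cubics were completed in \cite{COV17} by extending the method of Brambilla and Ottaviani \cite{BO}. That argument runs through nine auxiliary propositions on unions of up to three subspaces of codimension three or four, and its base cases are checked in Macaulay2. More recently, Massarenti and Mella \cite[Theorem 1.5]{MM} derived identifiability in rank $r$ from nondefectivity in rank $r+1$. Their theorem needs $r+1\le r_{d,n}$, so it omits the last subgeneric rank whenever $r_{d,n}$ is not an integer. For cubics this happens when $n\equiv2\bmod3$, which is the longer part of the proof in \cite{COV17}.

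Our contribution is a direct treatment of cubics. From \cite{BO,COV17} we take the idea of moving most of the points into a linear subspace, but we use a single subspace, of codimension \emph{two}. The cubics that contain it and are singular at the remaining points are given by a closed formula. The problem then reduces to Lagrange interpolation in one variable, and no induction is needed. For $d\ge4$ the strategy is that of Mella and Ballico, and only the presentation is ours.

The paper is arranged as follows. Section \ref{sec:exc} treats the exceptional triples. Section \ref{sec:hess} reduces all other cases to a condition on Hessian matrices at one point of one configuration. This condition is verified for cubics in section \ref{sec:cubics}, and for higher degrees in section \ref{sec:higher}.

\section{The three exceptions}\label{sec:exc}

We first recall Terracini's lemma, in a form that serves for every subgeneric $r$. Let $\sigma\subset S^dV$ be the closure of the image of the map $\varphi\colon V^r\to S^dV$, $\varphi(P)=\sum p_i^d$.

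\begin{lemma}[Terracini]\label{terracini}
Let $d\ge3$ and $r<r_{d,n}$. There is a dense open set $\Omega\subset\sigma$ whose elements have rank $r$ and all have the same finite number of decompositions. If $P$ and $Q$ are decompositions of the same $f\in\Omega$, then both are $d$-independent and $I_{2P}(d)=I_{2Q}(d)$.
\end{lemma}

\begin{proof}
The image of $d\varphi_P$ is $\sum p_i^{d-1}V$, and its annihilator is $I_{2P}(d)$. So $\dim\sigma=r(n+1)$ by Theorem \ref{AH}, and $\varphi$ is a finite \'etale cover over some smooth dense open set $\Omega\subset\sigma$. If $\varphi(P)=f\in\Omega$, then $d\varphi_P$ is injective with image $T_f\sigma$. Thus $P$ is $d$-independent and $I_{2P}(d)=(T_f\sigma)^\perp$. In particular no $p_i$ is zero, so $f$ has rank $r$.
\end{proof}

The exceptions are caused by elliptic normal curves; see \cite{CC06,Me,RV} and \cite[Section 2]{COV17}. For $n=5$, the curve in the next proposition is due to Coble \cite{Co} (see also \cite{EP}), and the determinantal cubic is classical (see \cite{Fi}).

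\begin{prop}\label{curve}
Let $(d,n,r)$ be exceptional. Then $r$ general points of $\Pj^n$ lie on an elliptic normal curve $C$ of degree $n+1$, and $C$ is the common singular locus of some forms of degree $d$.
\end{prop}

\begin{proof}
Nine general points of $\Pj^2$ lie on a smooth cubic $G=0$, and we take the form $G^2$. Eight general points of $\Pj^3$ lie on a smooth intersection of two quadrics $G_1=G_2=0$, and we take $G_1^2$ and $G_2^2$.

Let $n=5$. The coordinates of nine general points span a $6$-dimensional subspace of $\C^9$. Its orthogonal complement gives nine general points of $\Pj^2$, which form a divisor $D$ on a smooth plane cubic $E$. By the residue theorem, the restrictions to $D$ of $H^0(\OO_E(1))$ and of $H^0(\omega_E(D)\otimes\OO_E(-1))$ are orthogonal, and they have dimensions $3$ and $6$. So the second space embeds $E$ as a sextic $C\subset\Pj^5$ through the given points.

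Write $\OO_C(1)=M\otimes M'$ with $M\not\simeq M'$ of degree $3$. A point $q\in\Pj^5$ is a functional on $H^0(\OO_C(1))$, and it defines the bilinear form $\Phi_q(a,b)=q(ab)$ on $H^0(M)\times H^0(M')$. We claim that the cubic $\det\Phi_q$ has singular locus $C$. On $C$ the rank of $\Phi_q$ is $1$, so the cubic is singular there. If the rank is $2$, and $a,b$ span the two kernels, then the differential of the determinant is a nonzero multiple of $ab\ne0$. If the rank is at most $1$, then $q$ annihilates $U\cdot H^0(M')$ for a pencil $U\subset H^0(M)$. The base divisor $Z$ of $U$ has degree at most $1$. By the base-point-free pencil trick, multiplication on $U\otimes H^0(M')$ has kernel $H^0(M'\otimes M^{-1}(Z))$, of dimension $\deg Z$. Its image is therefore $H^0(\OO_C(1)(-Z))$. Since $q\neq0$, the divisor $Z$ is a point, and this point is $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for the exceptional triples]
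We use the following classical fact \cite[Proposition 5.2]{CC06}: for an elliptic normal curve of degree $2r$ in $\Pj^{2r-1}$, a general point of $\Pj^{2r-1}$ lies in the span of exactly two sets of $r$ points of the curve.

Choose a general $P$, so that $\varphi(P)\in\Omega$, and let $C$ be the curve through $P$ given by Proposition \ref{curve}. Let $\Pi\subset S^dV$ be the span of the $d$th powers of the points of $C$. Since $C$ is projectively normal and $d(n+1)=2r$, these powers form an elliptic normal curve of degree $2r$ in $\Pj(\Pi)$. So a general $f\in\Pi$ is a sum of $r$ such powers in exactly two ways. It follows that $\Pi\subset\sigma$, and that $f\in\Omega$, because $\Pi$ meets $\Omega$.

Let $Q$ be any decomposition of $f$. By Lemma \ref{terracini}, every form of degree $d$ that is singular along $C$ is singular at $Q$. Hence $Q$ lies on $C$. Thus $f$ has exactly two decompositions, and so does every element of $\Omega$.
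\end{proof}

\section{A condition on Hessians}\label{sec:hess}

If a form $F$ is singular at $p$, then $p$ lies in the kernel of the matrix $\Hess F(p)$, by Euler's formula. The point is a \emph{node} of $F$ if this kernel is exactly $\C p$.

\begin{defn}
The triple $(d,n,r)$ is \emph{good} if there is a $d$-independent $P\in V^r$ such that
\begin{equation}\label{eq:ker}
\bigcap_{F\in I_{2P}(d)}\ker\Hess F(p_1)=\C p_1.
\end{equation}
It is \emph{nodal} if there is a $d$-independent $P\in V^r$ such that some $F\in I_{2P}(d)$ has a node at $p_1$.
\end{defn}

A nodal triple is good, and both properties persist when $r$ is decreased. The $d$-independent configurations form an open subset of $V^r$, over which the spaces $I_{2P}(d)$ form a vector bundle. So either condition, once it holds for one $P$, holds for general $P$. By symmetry it then holds at every point $p_i$ of a general $P$.

The next lemma is a variant of \cite[Theorem 1.4]{CC02}. Its use for identifiability follows \cite{CO12,COV14}.

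\begin{lemma}\label{criterion}
Let $d\ge3$ and $r<r_{d,n}$. If $(d,n,r)$ is good, then for general $P$ the only common singular points of $I_{2P}(d)$ are the $p_i$, and a general tensor of rank $r$ is identifiable.
\end{lemma}

\begin{proof}
Suppose that there is a further common singular point $q$ for general $P$. Near a general $P$ we may choose $q=q(P)\in V$ holomorphically. Evaluation at $q$ vanishes on $I_{2P}(d)$, so there are $v_j\in V$ with
\begin{equation}\label{eq:eval}
G(q)=\sum_j\nabla G(p_j)\cdot v_j\qquad\text{for all forms $G$ of degree $d$.}
\end{equation}
Fix $F\in I_{2P}(d)$, an index $i$ and a vector $\xi\in V$. Let $P_\tau$ be obtained from $P$ by replacing $p_i$ with $p_i+\tau\xi$. Extend $F$ to a holomorphic family $F_\tau\in I_{2P_\tau}(d)$, with derivative $\dot F$ at $\tau=0$. Differentiating $F_\tau(q(P_\tau))=0$ and the equations of $I_{2P_\tau}(d)$, we obtain
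\[
\dot F(q)=0,\qquad\nabla\dot F(p_i)=-\Hess F(p_i)\,\xi,\qquad\nabla\dot F(p_j)=0\quad(j\ne i).
\]
As $\xi$ is arbitrary, \eqref{eq:eval} with $G=\dot F$ gives $\Hess F(p_i)\,v_i=0$. As $F$ is arbitrary, $v_i\in\C p_i$. By Euler's formula, \eqref{eq:eval} now reads $G(q)=\sum c_jG(p_j)$, and the $c_j$ are not all zero.

Take a linear form $\ell$ that vanishes at $q$ and at no $p_j$. For any form $K$ of degree $d$, the choice $G=\ell\,(\nabla K\cdot q)$ yields
\[
0=\sum_jc_j\,\ell(p_j)\,\nabla K(p_j)\cdot q.
\]
This contradicts the $d$-independence of $P$, and the first claim follows.

Now let $Q$ be a decomposition of $\varphi(P)$. By Lemma \ref{terracini}, each of its points is a common singular point of $I_{2P}(d)$, and so is proportional to some $p_i$. Since the $p_i^d$ are linearly independent, the two decompositions coincide.
\end{proof}

It remains to show that every subgeneric triple with $d\ge3$ is good, unless it is exceptional.

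\section{Cubics with many singular points}\label{sec:cubics}

\begin{thm}\label{cubics}
If $r<r_{3,n}=\frac{(n+2)(n+3)}6$ and $(n,r)\ne(5,9)$, then $(3,n,r)$ is good.
\end{thm}

We shall place $t$ points in a subspace $A$ of codimension two, and $u$ points outside it. Theorem \ref{AH} controls the restrictions of cubics to $A$. The cubics that contain $A$ will be written down explicitly, and they alone will give \eqref{eq:ker}.

\subsection{Cubics containing a subspace of codimension two}

Write $V=\C^u\oplus W$, where $u\ge3$ and $\dim W=w\ge2$, and denote a vector by $(x,z)$. Let $p_1,\dots,p_u$ be the standard basis of $\C^u$. Fix distinct numbers $s_1,\dots,s_u$, and put
\[
y_0=\sum x_i,\qquad y_1=\sum s_ix_i,\qquad A=\{y_0=y_1=0\}\subset V.
\]
Let $R$ be the space of cubics that vanish on $A$ and are singular at $p_1,\dots,p_u$.

\begin{lemma}\label{formula}
The elements of $R$ are the cubics
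\begin{align}
F&=y_0\Bigl(\sum_i s_ix_ia_i(z)+g_1(z)\Bigr)-y_1\Bigl(\sum_i x_ia_i(z)+g_0(z)\Bigr)\label{eq:F1}\\
&=\sum_{i<j}(s_i-s_j)\bigl(a_i(z)-a_j(z)\bigr)x_ix_j+y_0g_1(z)-y_1g_0(z),\label{eq:F2}
\end{align}
where the $a_i$ are linear forms and $g_0,g_1$ are quadratic forms on $W$. These data are unique up to adding one linear form to all the $a_i$. In particular $\dim R=w(n+1)$.
\end{lemma}

\begin{proof}
A cubic lies in $R$ if and only if it belongs to the ideal $(y_0,y_1)$ and has no monomial divisible by any $x_i^2$. Both conditions respect the degree in $z$, so we treat each degree separately.

In degree $0$ the cubic is $\sum_{i<j<k}c_{ijk}x_ix_jx_k$. The vector with $(x_i,x_j,x_k)=(s_j-s_k,s_k-s_i,s_i-s_j)$ and all other coordinates zero lies in $A$, so $c_{ijk}=0$. In degree $1$ the cubic is $y_0\sum x_ia'_i(z)-y_1\sum x_ia_i(z)$, and the coefficient of $x_i^2$ vanishes exactly when $a'_i=s_ia_i$. In degree $2$ it is an arbitrary $y_0g_1-y_1g_0$, and in degree $3$ it is zero.

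This proves \eqref{eq:F1}. Expanding gives \eqref{eq:F2}, from which the uniqueness is clear. Finally, $\dim R=(u-1)w+w(w+1)=w(n+1)$.
\end{proof}

Put $h=u-1$, and let $\mathcal P$ be the $h$-dimensional space of polynomials $\psi(s)$ of degree less than $h$. Define $x(\psi)\in\C^u$ by
\[
x(\psi)_i=\frac{\psi(s_i)}{\prod_{j\ne i}(s_i-s_j)}.
\]
By Lagrange's formula, $\sum_i x(\psi)_i$ is the coefficient of $s^h$ in $\psi$, which is zero. So $\psi\mapsto x(\psi)$ identifies $\mathcal P$ with the hyperplane $y_0=0$ of $\C^u$. Giving the $a_i$ up to a common summand is therefore the same as giving the bilinear form
\[
B\colon\mathcal P\times W\to\C,\qquad B(\psi,z)=\sum_ix(\psi)_i\,a_i(z).
\]
Thus $R$ is the space of all triples $(B,g_0,g_1)$. We need two observations.

\begin{enumerate}[(I)]
\item If $\deg\psi\le h-2$, then $x(s\psi)_i=s_ix(\psi)_i$, and so $(x(\psi),z)\in A$. By \eqref{eq:F1}, the cubic $F$ is singular at this point if and only if
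\[
B(\psi,z)+g_0(z)=0\quad\text{and}\quad B(s\psi,z)+g_1(z)=0.
\]
\item Let $g_0=g_1=0$. The Hessian of $F$ at $p_1$, as a quadratic form on $V/\C p_1$, is up to a factor the coefficient of $x_1$ in \eqref{eq:F2}, namely
\[
\sum_{j>1}(s_j-s_1)x_j\bigl(a_j(z)-a_1(z)\bigr).
\]
After the invertible change of variables $(s_j-s_1)x_j=x(\psi)_j$, $j>1$, this is $B(\psi,z)$. Its kernel is thus the direct sum of the left and right kernels of $B$.
\end{enumerate}

\subsection{The choice of the points}

\begin{prop}\label{key}
Let $n+1=u+w$ and $h=u-1$ be as above. Let $k_0,\dots,k_w$ be positive integers such that
\begin{equation}\label{eq:k}
k_\alpha\equiv h\pmod 2\quad\text{and}\quad k_\alpha\le h\le\sum_{\beta\ne\alpha}k_\beta\qquad\text{for all }\alpha,
\end{equation}
and put
\[
t=\binom{w+1}2+\sum_{\alpha=0}^w\frac{h-k_\alpha}2.
\]
If $t$ general points of $\Pj^{n-2}$ are $3$-independent, then $(3,n,u+t)$ is good.
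\end{prop}

\begin{proof}
For $b\in A^t$, let $R_b\subset R$ consist of the cubics that are singular at the $t$ points of $b$. By \eqref{eq:F1}, it is defined in $R$ by $2t$ linear equations. We first find one $b$ such that
\begin{equation}\label{eq:goal}
\dim R_b=w(n+1)-2t\qquad\text{and}\qquad\bigcap_{F\in R_b}\ker\Hess F(p_1)=\C p_1.
\end{equation}

Choose vectors $z_0,\dots,z_w$ that span $W$ and have sum zero. Choose disjoint sets $\Lambda_\alpha\subset\C$ with $|\Lambda_\alpha|=k_\alpha$. Let $\Lambda$ be their union, and put $\psi_\alpha=\prod_{\lambda\in\Lambda_\alpha}(s-\lambda)$. We let $b$ consist of $\binom{w+1}2$ general points of the form $(0,z)$, together with the points
\[
\bigl(x(s^{2j}\psi_\alpha),\,z_\alpha\bigr),\qquad0\le\alpha\le w,\quad0\le j<\frac{h-k_\alpha}2.
\]
By (I), the points of the first kind impose $g_0=g_1=0$. The others then require that $B(\cdot,z_\alpha)$ vanish on $s^i\psi_\alpha$ for $0\le i<h-k_\alpha$, that is, on all multiples of $\psi_\alpha$ in $\mathcal P$. Equivalently,
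\[
B(\cdot,z_\alpha)=\sum_{\lambda\in\Lambda_\alpha}c_\lambda\ev_\lambda
\]
for unique scalars $c_\lambda$, where $\ev_\lambda\in\mathcal P^*$ is evaluation at $\lambda$. These $w+1$ functionals come from a bilinear form exactly when their sum is zero. Hence
\[
R_b\simeq\Bigl\{c\in\C^\Lambda:\ \sum_{\lambda\in\Lambda}c_\lambda\ev_\lambda=0\Bigr\}.
\]
Any $h$ of the $\ev_\lambda$ form a basis of $\mathcal P^*$. So $\dim R_b=\sum k_\alpha-h$, which equals $w(n+1)-2t$ by the definition of $t$. Moreover, any $h+1$ elements of $\Lambda$ support a relation $c$ that is unique up to scale, and all of its $h+1$ coefficients are nonzero.

By (II), we must show that the forms $B$ in $R_b$ have no common kernel on either side.

Let $\psi$ be in the common left kernel, and let $\lambda\in\Lambda_\alpha$. By \eqref{eq:k} there is a relation supported on $\lambda$ and on $h$ elements outside $\Lambda_\alpha$. For this relation, $0=B(\psi,z_\alpha)=c_\lambda\psi(\lambda)$. So $\psi$ vanishes on all of $\Lambda$, and $\psi=0$ because $|\Lambda|>h$.

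Let $z=\sum\zeta_\alpha z_\alpha$ be in the common right kernel. Given $\alpha\ne\beta$, take a relation supported on $h+1$ elements, including one from $\Lambda_\alpha$ and one from $\Lambda_\beta$. Then
\[
0=B(\cdot,z)=\sum_\gamma\sum_{\lambda\in\Lambda_\gamma}\zeta_\gamma c_\lambda\ev_\lambda
\]
is a relation on the same elements, so it is a multiple of $c$, and $\zeta_\alpha=\zeta_\beta$. Thus $z$ is a multiple of $\sum z_\alpha=0$. This proves \eqref{eq:goal}.

By semicontinuity, \eqref{eq:goal} also holds for general $b\in A^t$. Take such a $b$, and let $P=(p_1,\dots,p_u,b)$. Restriction of $I_{2P}(3)$ to $A$ has kernel $R_b$, and its image consists of cubics on $\Pj(A)=\Pj^{n-2}$ that are singular at $b$. Using the hypothesis and the identity $N_{3,n}-N_{3,n-2}=(n+1)^2$, we get
\[
\dim I_{2P}(3)\le w(n+1)-2t+N_{3,n-2}-t(n-1)=N_{3,n}-(u+t)(n+1).
\]
So $P$ is $3$-independent, and \eqref{eq:ker} follows from \eqref{eq:goal}.
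\end{proof}

\begin{proof}[Proof of Theorem \ref{cubics}]
It is enough to treat the largest $r$ allowed for each $n$. For $n=1,2,3$ this is $r=1,3,4$, respectively. In these cases we take coordinate points, which are $3$-independent. A cubic with nodes at them is $x_1x_2^2$ for $n=1$, and $\sum_{i<j<k}x_ix_jx_k$ for $n=2,3$.

For $n\ge4$ we apply Proposition \ref{key} with the data below, where $k^{[j]}$ stands for $j$ copies of $k$.
\[
\begin{array}{lcccc}
\toprule
n&u&w&k_0,\dots,k_w&t\\
\midrule
3m-1\quad(m\ge3)&2m&m&3^{[m-1]},1,1&m(3m-1)/2\\
3m\quad(m\ge3)&2m&m+1&5^{[m-1]},3,1,1&m(3m+1)/2\\
3m+1\quad(m\ge1)&2m+1&m+1&4^{[m-1]},2,2,2&3m(m+1)/2\\
5&4&2&3,3,1&4\\
6&5&2&2,2,2&6\\
\bottomrule
\end{array}
\]
Every row satisfies \eqref{eq:k}. Every row also has $t\le r_{3,n-2}=n(n+1)/6$ and $(n-2,t)\ne(4,7)$, so the remaining hypothesis holds by Theorem \ref{AH}. In the five rows, $r_{3,n}-(u+t)$ equals $\frac13,1,1,\frac43,1$. Thus $u+t$ is the largest subgeneric rank, except for $n=5$, where $u+t=8$.
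\end{proof}

\begin{rem}
For $m=2$ the first row would describe the exceptional triple $(3,5,9)$. There $h=3$ and $(k_0,k_1,k_2)=(3,1,1)$, so the last inequality in \eqref{eq:k} fails.
\end{rem}

\section{Forms of degree at least four}\label{sec:higher}

The following statement is known \cite{Ba,CC06,Me}. We prove it by induction on $d$, with $n$ fixed.

\begin{thm}\label{higher}
If $d\ge4$, $r<r_{d,n}$ and $(d,n,r)$ is not exceptional, then $(d,n,r)$ is nodal.
\end{thm}

\subsection{Adding a hyperplane}

For $e=0$ the next lemma is the specialization used by Mella \cite{Me}. The $e$ extra points are handled by the differential Horace method of Alexander and Hirschowitz (see \cite[Section 6]{BO}), which we write as a rescaling of the unknowns in a linear system.

\begin{lemma}\label{horace}
Let $n\ge2$, $d\ge3$, $u\ge1$, $t\ge0$ and $0\le e<n$. Let $\kappa$ be the dimension of the space of forms of degree $d-2$ that are singular at $u$ general points of $\Pj^n$. Assume that
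\begin{enumerate}[\rm(a)]
\item $t$ general points of $\Pj^{n-1}$ are $d$-independent, and $tn+e\le N_{d,n-1}$;
\item $(d-1,n,u+e)$ is nodal;
\item $N_{d-1,n}-u(n+1)-en-\kappa>t$.
\end{enumerate}
Then $(d,n,u+e+t)$ is nodal.
\end{lemma}

\begin{proof}
Take general points $p_1,\dots,p_u,o_1,\dots,o_e$. Choose coordinates $(x,y)\in\C^n\times\C$ such that the hyperplane $H=\{y=0\}$ contains every $o_k$ and no $p_i$. We identify points of $H$ with their $x$-coordinates.

Let $L$ be the space of forms $G$ of degree $d-1$ with $\nabla G(p_i)=0$ and $\nabla_xG(o_k,0)=0$ for all $i$ and $k$. By (b), these $u(n+1)+en$ equations are independent, and a general member of $L$ has a node at $p_1$. The members of $L$ divisible by $y$ form a space of dimension $\kappa$. So $\dim L|_H>t$ by (c).

We claim that $t$ general points $q_j\in H$ impose independent conditions on $L$, and that some member of $L$ through them has a node at $p_1$. If $t\geq1$, take general $G,G'\in L$. The function $G/G'$ is not constant on $H$. Hence, for general $q_1\in H$, the member of the pencil $\langle G,G'\rangle$ through $q_1$ is a general member, and it has a node at $p_1$. Passing through $q_1$ lowers both $\dim L$ and $\dim L|_H$ by one. We can do this $t$ times, which proves the claim.

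By (a), we may also assume that the equations $\nabla E(q_j)=0$ and $E(o_k)=0$ are independent on forms $E(x)$ of degree $d$. Indeed, this is true for general points $o_k\in H$, and all linearly independent $e$-tuples in $H$ are projectively equivalent.

Now let $P_\varepsilon$ consist of the points $p_i$, $(q_j,0)$ and $(o_k,\varepsilon)$. For $\varepsilon\ne0$, every form of degree $d$ can be written uniquely as
\[
F=\varepsilon E(x)+yG(x,y).
\]
After we cancel factors $\varepsilon$, the equations of $I_{2P_\varepsilon}(d)$ become
\begin{align*}
\nabla E(q_j)&=0,&G(q_j,0)&=0,\\
\nabla E(o_k)+\nabla_xG(o_k,\varepsilon)&=0,&(G+y\,\partial_yG)(o_k,\varepsilon)&=0,\\
\nabla(\varepsilon E+yG)(p_i)&=0.
\end{align*}
This linear system in $(E,G)$ also makes sense at $\varepsilon=0$. There the third line is equivalent to $\nabla G(p_i)=0$. By Euler's formula, the left equations in the second line imply $d\,E(o_k)+(d-1)G(o_k,0)=0$, so the right one may be replaced by $E(o_k)=0$.

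The system at $\varepsilon=0$ is now block triangular. One diagonal block is $\nabla E(q_j)=0$, $E(o_k)=0$. The other says that $G\in L$ and $G(q_j,0)=0$. Both consist of independent equations, so the whole system does. It also has a solution $(0,G)$ in which $G$ has a node at $p_1$.

Hence the equations stay independent for small $\varepsilon$, and this solution extends to a continuous family of solutions $(E_\varepsilon,G_\varepsilon)$. The forms $\varepsilon E_\varepsilon+yG_\varepsilon$ tend to $yG$, which has a node at $p_1$ because $y(p_1)\ne0$. So they too have a node at $p_1$ for small $\varepsilon\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{higher}}

If $n=1$, then $2r\le d$, and we take a binary form with $r$ double roots and $d-2r$ simple roots. So let $n\ge2$. For each $d$ we need only treat the largest $r$ allowed. Condition (a) of Lemma \ref{horace} will always follow from Theorem \ref{AH}. The first two steps below are taken from \cite{Me}.

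\subsubsection*{Degree three}
A quadric cone shows that $(2,n,1)$ is nodal. Apply Lemma \ref{horace} with $d=3$, $u=1$ and $e=0$. Then $\kappa=0$, and (c) reads $t<\binom{n+1}2$, which holds whenever $t\le r_{3,n-1}$. We obtain:
\begin{equation}\label{eq:nodalcubic}
(3,n,r)\text{ is nodal if }r\le1+\frac{(n+1)(n+2)}6\text{ and }(n,r)\ne(5,8).
\end{equation}

\subsubsection*{Degree four, with $n=4$ or $n\ge6$}
Put $r=\lceil r_{4,n}\rceil-1$, $t=\lfloor r_{4,n-1}\rfloor$, $e=0$ and $u=r-t$. Since $4$ divides $\binom k3$ for even $k$, one of the numbers $r_{4,n}=\frac14\binom{n+4}3$ and $r_{4,n-1}=\frac14\binom{n+3}3$ is an integer. Their difference is $\delta=(n+2)(n+3)/8$, so $u=\lceil\delta\rceil-1$. For $n\ge4$ we have
\[
n+1<\delta\le1+\frac{(n+1)(n+2)}6.
\]
The second inequality gives (b), by \eqref{eq:nodalcubic}. The first gives $u\ge n+1$, and hence $\kappa=0$. Then (c) holds, because
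\[
N_{3,n}-u(n+1)>N_{3,n}-\delta(n+1)=r_{4,n-1}\ge t.
\]

\subsubsection*{Four small cases}
We apply Lemma \ref{horace} with $e=0$ and the following values.
\[
\begin{array}{ccccc}
\toprule
(d,n,r)&t&u&\kappa&N_{d-1,n}-u(n+1)-\kappa\\
\midrule
(4,2,4)&2&2&1&3\\
(4,3,7)&4&3&1&7\\
(4,5,20)&13&7&0&14\\
(6,2,8)&3&5&1&5\\
\bottomrule
\end{array}
\]
The last column gives (c). Condition (b) follows from \eqref{eq:nodalcubic} in the first three rows, and from the induction hypothesis in the fourth.

\subsubsection*{Degree at least five, with $(d,n)\ne(6,2)$}
Define $r,c,t,e,u$ by
\begin{align*}
N_{d,n}&=r(n+1)+c,\quad1\le c\le n+1,\\
N_{d,n-1}&=tn+e,\quad0\le e<n,
\end{align*}
and $u=r-t-e$. Since $N_{d,n}=N_{d,n-1}+N_{d-1,n}$, we have
\begin{equation}\label{eq:count}
N_{d-1,n}-u(n+1)-en=t+c.
\end{equation}
So (c) says that $\kappa<c$. Put $\mu=N_{d-1,n-1}$. Then
\[
\frac{d-1}d\,\mu\ge\frac45\binom{n+3}4\ge n^2.
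\]
From $tn+e=\mu(n+d-1)/d$ we deduce that $t\ge n$, and that
\[
n(\mu-t)=(n-1)\frac{d-1}d\,\mu+e\ge(n-1)n^2+e>en^2.
\]
Thus $\mu>t+en$. Subtracting $\mu=N_{d-1,n}-N_{d-2,n}$ from \eqref{eq:count} gives
\[
N_{d-2,n}-u(n+1)<c.
\]
This forces $u\ge1$, because $N_{d-2,n}>n+1\ge c$. By Theorem \ref{AH} it also gives $\kappa<c$, provided that $(d-2,n,u)$ is not one of the four cases listed there. It is not: for $(d,n)=(6,3),(6,4),(5,4)$ we find $u=10,20,11$, respectively.

Finally, \eqref{eq:count} gives $N_{d-1,n}-(u+e)(n+1)=t+c-e>0$, so $u+e$ is subgeneric in degree $d-1$. The triple $(d-1,n,u+e)$ is not exceptional, since $u+e=7$ for $(d,n)=(7,2)$ and $u+e=6$ for $(d,n)=(5,3)$. So (b) holds by induction, and Lemma \ref{horace} shows that $(d,n,r)$ is nodal.\qed

\begin{proof}[Proof of Theorems \ref{main} and \ref{main2}]
The exceptional triples were treated in section \ref{sec:exc}. Every other subgeneric triple with $d\ge3$ is good, by Theorems \ref{cubics} and \ref{higher}, and Lemma \ref{criterion} applies to it.
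\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} J.~Alexander and A.~Hirschowitz, \emph{Polynomial interpolation in several variables}, J. Algebraic Geom. \textbf{4} (1995), 201--222.

\bibitem{Ba} E.~Ballico, \emph{On the weak non-defectivity of Veronese embeddings of projective spaces}, Cent. Eur. J. Math. \textbf{3} (2005), 183--187.

\bibitem{BO} M.~C. Brambilla and G.~Ottaviani, \emph{On the Alexander--Hirschowitz theorem}, J. Pure Appl. Algebra \textbf{212} (2008), 1229--1251.

\bibitem{CC02} L.~Chiantini and C.~Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. \textbf{354} (2002), 151--178.

\bibitem{CC06} L.~Chiantini and C.~Ciliberto, \emph{On the concept of $k$-secant order of a variety}, J. London Math. Soc. (2) \textbf{73} (2006), 436--454.

\bibitem{CO12} L.~Chiantini and G.~Ottaviani, \emph{On generic identifiability of $3$-tensors of small rank}, SIAM J. Matrix Anal. Appl. \textbf{33} (2012), 1018--1037.

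\bibitem{COV14} L.~Chiantini, G.~Ottaviani and N.~Vannieuwenhoven, \emph{An algorithm for generic and low-rank specific identifiability of complex tensors}, SIAM J. Matrix Anal. Appl. \textbf{35} (2014), 1265--1287.

\bibitem{COV17} L.~Chiantini, G.~Ottaviani and N.~Vannieuwenhoven, \emph{On generic identifiability of symmetric tensors of subgeneric rank}, Trans. Amer. Math. Soc. \textbf{369} (2017), 4021--4042; arXiv:1504.00547.

\bibitem{Co} A.~B. Coble, \emph{Associated sets of points}, Trans. Amer. Math. Soc. \textbf{24} (1922), 1--20.

\bibitem{EP} D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra \textbf{230} (2000), 127--173.

\bibitem{Fi} T.~Fisher, \emph{Pfaffian presentations of elliptic normal curves}, Trans. Amer. Math. Soc. \textbf{362} (2010), 2525--2540.

\bibitem{MM} A.~Massarenti and M.~Mella, \emph{Bronowski's conjecture and the identifiability of projective varieties}, arXiv:2210.13524.

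\bibitem{Me} M.~Mella, \emph{Singularities of linear systems and the Waring problem}, Trans. Amer. Math. Soc. \textbf{358} (2006), 5523--5538.

\bibitem{RV} K.~Ranestad and C.~Voisin, \emph{Variety of power sums and divisors in the moduli space of cubic fourfolds}, Doc. Math. \textbf{22} (2017), 455--504.

\end{thebibliography}

\end{document}
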